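\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\adj}{{\rm adj}\,}
\newcommand{\eop}{{\hfill $\Box$}\medskip}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{On the fastest distributed linear averaging \\ and exact consensus with constant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fastest distributed linear averaging problem of Xiao and Boyd asks for weights on the edges
of a network such that the corresponding linear iteration tends to the average of the initial
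data at the best possible rate. It is a nonconvex problem of minimizing a spectral radius, and
it is usually replaced by its restriction to symmetric weights. We find the optimal value of
the unrestricted problem for every $2$-connected graph: it is zero, and it is attained.
Thus, on every such graph with $N$ vertices, a time-invariant iteration without memory
gives the exact average after $N-1$ steps. More generally, the $N-1$ eigenvalues that govern
the convergence can be assigned arbitrarily, subject only to symmetry under complex conjugation.

\smallskip

\begin{flushright}
\noindent \textbf{AMS 2020} {\em subject classification: 93D50, 15A29, 05C50, 90C26}
\end{flushright}
\end{abstract}

\head{1. Introduction}

Computing the average of numbers stored at the vertices of a network is a basic step in
load balancing, sensor fusion, decentralized optimization, etc. The simplest method is
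the iteration $z(t+1) = Wz(t)$, in which every vertex replaces its number by a fixed linear
combination of that number and those of its neighbours. Let $G$ be a connected undirected graph
with $N$ vertices, $\one$ be the vector of ones, and $J = \frac1N \one \one^T$.
Xiao and Boyd~\cite{XB} showed that $W^t \to J$ if and only if $W\one = \one$,
$\one^TW = \one^T$, and $\rho(W-J) < 1$, where $\rho$ is the spectral radius. The number
$\rho(W-J)$ is the asymptotic convergence factor. This led them to the
{\em fastest distributed linear averaging problem}
\begin{equation}\label{eq.prob}
\left\{
\begin{array}{l}
\rho(W - J)\ \to \ \min \\[2mm]
W\one = \one, \quad \one^TW = \one^T, \\[2mm]
W_{ij} = 0 \quad \mbox{if $i \ne j$ and $\{i,j\}$ is not an edge of $G$}.
\end{array}
\right.
\end{equation}
The weights $W_{ij}$ are real, may be negative, and need not be symmetric. We call a matrix
{\em feasible} if it satisfies these constraints.

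The objective function in~(\ref{eq.prob}) is nonconvex and non-Lipschitz. Xiao and Boyd
described the problem as very hard in general and pointed out that related problems
of minimizing a spectral radius are NP-hard, see~\cite{BT}. They solved it under the
additional constraint $W = W^T$, which turns it into a semidefinite program. Symmetric
non-negative weights are treated in~\cite{BDX}. The symmetric optimum is positive for every
graph that is not complete, and for the cycle it is $1 - \Theta(N^{-2})$.

Exact averaging in finitely many steps is known to be possible on every connected graph if
one changes the model. One may let the matrix depend on time (see~\cite{HJOV} and the
references there), or let each vertex store its previous values and combine them at
the end~\cite{SH}. With a single matrix and no memory, it is known for special networks, such
as the directed de Bruijn graphs~\cite{DCZ}. To our knowledge, the value of~(\ref{eq.prob})
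has not been found even for cycles of arbitrary length.

In this paper we show that the value of~(\ref{eq.prob}) is zero for every $2$-connected graph,
that is, for every network with at least three vertices that stays connected after the
loss of any one vertex. Some assumption of this kind is needed: on a tree all feasible
matrices are symmetric. We do not determine the value for the remaining graphs, those that
have both a cycle and a cut vertex.

The proof relies on the nilpotent-Jacobian method of Drew, Johnson, Olesky, and
van den Driessche~\cite{DJOD}, which reduces the assignment of all spectra to finding one
suitable nilpotent matrix. We construct that matrix by attaching paths one at a time, as in
Whitney's decomposition of $2$-connected graphs~\cite{W}. Each path carries the generator of
an Ehrenfest urn process~\cite{KM} in which the two rates have opposite signs. The main
step is to join two nilpotent diagonal blocks of a block triangular matrix so that
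the Jacobian condition is preserved.

\smallskip

The main theorem is formulated in Section~2. Section~3 studies the matrices carried by a
single path. In Section~4 we attach a path to a graph and prove the theorem. Section~5
contains an example and discusses the limits of the result.

\head{2. Framework}

We write $W = I + Q$. Then $W$ is feasible precisely when $Q$ belongs to the linear space
$$
\cL(G) \ = \ \bigl\{\, Q \in \re^{N\times N}\ : \ Q\one = 0, \ \ \one^TQ = 0, \ \
Q_{ij} = 0 \ \mbox{for non-adjacent}\ i \ne j \,\bigr\}.
$$
Let $V = V_G$ be the hyperplane $\{z \in \re^N : \one^Tz = 0\}$. Every $Q \in \cL(G)$ maps
$\re^N$ into~$V$. We denote by $\chi_Q$ the characteristic polynomial of the restriction $Q|_V$.
It is monic, has degree $N-1$, and $\det (xI - Q) = x\, \chi_Q(x)$. The basis vectors are
denoted by $e_i$ and the adjugate of an operator by ${\rm adj}$.

\begin{theorem}\label{th.main}
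Let $G$ be a $2$-connected graph with $N$ vertices. For every real monic polynomial $f$ of
degree $N-1$, there is a feasible matrix $W$ such that $\det(xI - W) = (x-1)f(x)$.
\end{theorem}

If $f(x) = x^{N-1}$, then $W$ fixes $\one$ and is nilpotent on $V$. This gives the
optimal value of our problem.

\begin{cor}\label{c.main}
For every $2$-connected graph, the minimum in~(\ref{eq.prob}) is attained and is equal to zero.
There is a feasible matrix $W$ with $W^{N-1} = J$.
\end{cor}

Theorem~\ref{th.main} is proved in Subsection~4.4. It rests on the following notion.

\begin{defi}\label{d.reg}
A matrix $Q \in \cL(G)$ is regular if $\chi_Q(x) = x^{N-1}$ and the map $X \mapsto \chi_X$
from $\cL(G)$ to the monic polynomials of degree $N-1$ has a surjective differential at~$Q$.
\end{defi}

The first two parts of the next lemma are the nilpotent-Jacobian argument of~\cite{DJOD}.

\begin{lemma}\label{l.reg}
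Let $Q \in \cL(G)$ be regular. Then

\noindent {\rm (a)} every real monic polynomial of degree $N-1$ is equal to $\chi_X$ for some
$X \in \cL(G)$;

\noindent {\rm (b)} $Q$ is regular for every graph obtained from $G$ by adding edges;

\noindent {\rm (c)} $Q$ has rank $N-2$, so $Q|_V$ has a single Jordan block.
\end{lemma}
{\tt Proof.} (a) The image of the map $X \mapsto \chi_X$ contains a neighbourhood of $x^{N-1}$.
So, for a given $f$ and large $t$, we have $t^{1-N}f(tx) = \chi_X(x)$ for some $X$. Then
$\chi_{tX} = f$. (b) Adding edges enlarges the space $\cL(G)$. (c) The coefficient
$\chi_X(0) = \det (-X|_V)$ has a nonzero differential at $Q$. Hence the singular operator
$Q|_V$ has a nonzero adjugate.
\eop

Thus a regular matrix has nonzero vectors $\varphi, \psi \in V$ such that $Q\varphi = 0$ and
$\psi^TQ = 0$. They are unique up to scalar factors, and we call them the {\em right} and the
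{\em left null vectors}. To run the induction we have to control their entries.

\begin{defi}\label{d.good}
A regular matrix separates a set of vertices $S$ if $\varphi_i \ne \varphi_j$ and
$\psi_i \ne \psi_j$ for all distinct $i, j \in S$. It is good if it separates the set of all
vertices and $\varphi$ has no zero entries.
\end{defi}

We use the following standard fact without further mention. Near a given matrix, and on the set
of matrices of the same rank, the pseudoinverse and the orthogonal projectors onto the
right and left kernels are Lipschitz functions of the matrix.

\head{3. The matrices of a path}

Fix $k \ge 2$ and $F > 0$. For $\sigma \in \re^{k-1}$, we put
$$
b_i \ = \ \frac{F}{k}\,(k-i) + \sigma_i\, , \qquad c_{i+1} \ = \ b_i - F\, , \qquad
i = 1, \ldots, k-1,
$$
and $b_k = c_1 = 0$. Define the tridiagonal $k\times k$ matrix $K = K(\sigma)$ by
$$
(Kz)_i \ = \ b_i\,(z_{i+1} - z_i) \ + \ c_i\,(z_{i-1} - z_i).
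$$
Then
\begin{equation}\label{eq.Ksums}
K\one \ = \ 0, \qquad \one^TK \ = \ F\,(e_k - e_1)^T .
\end{equation}
We write $\det(xI - K) = x\, q_K(x)$ and $K_* = K(0)$. Let also
$$
\pi_i \ = \ (-1)^{i-1}\binom{k-1}{i-1}\, , \qquad
\pi^+_i \ = \ \frac{k}{F(k-1)}\ i\, \pi_i\, , \qquad i = 1, \ldots , k.
$$

\begin{lemma}\label{l.path}
The matrix $K_*$ is nilpotent, has rank $k-1$, and satisfies $\pi^TK_* = 0$ and
$(\pi^+)^TK_* = \pi^T$. The differential of the map $\sigma \mapsto q_{K(\sigma)}$ at zero is
invertible. It takes the vector with entries $i(k-i)$ to a nonzero multiple of $x^{k-2}$.
\end{lemma}
{\tt Proof.} By scaling, it suffices to consider $F = k$. We identify $\re^k$ with the space
of polynomials of degree at most $k-1$ in the variable $i \in \{1, \ldots, k\}$. For all $i$,
$$
(K_*z)_i \ = \ (k-i)(z_{i+1} - z_i) \ - \ (i-1)(z_{i-1} - z_i).
$$
Expanding, we get
\begin{equation}\label{eq.lower}
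K_*\, i^s \ = \ s(k-s)\, i^{s-1} \ + \ \mbox{terms of lower degree}.
\end{equation}
Hence $K_*$ is nilpotent of rank $k-1$. The functional $\pi^T$ is a finite difference of order
$k-1$, so it vanishes exactly on the polynomials of degree at most $k-2$. Therefore
$\pi^TK_* = 0$. By~(\ref{eq.lower}), the functional $z \mapsto \sum_i i\, \pi_i (K_*z)_i$ also
vanishes on those polynomials, and on $i^{k-1}$ it takes $k-1$ times the value of $\pi^T$.
This proves that $(\pi^+)^TK_* = \pi^T$.

For $j = 0, \ldots, k-2$, let $\Delta_j$ be the derivative of $K(\sigma)$ in the direction
$\sigma_i = i^{j+1}(k-i)$. This polynomial vanishes at $i = 0$ and $i = k$. So
$(\Delta_j z)_i = \sigma_i(z_{i+1} - z_i) - \sigma_{i-1}(z_i - z_{i-1})$ for all $i$, and
$$
\Delta_j\, i^s \ = \ -\, s(s+j+1)\, i^{s+j} \ + \ \mbox{terms of lower degree}.
$$
If $s + j \ge k$, then on $\{1, \ldots, k\}$ the right-hand side coincides with a polynomial of
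degree less than $s+j$. It follows that for $l > j$ the operator $K_*^l\Delta_j$ lowers the
degree, and hence has zero trace. For $l = j$ it is triangular in the basis of monomials, and
$$
\tr \bigl(K_*^j\Delta_j\bigr) \ = \ - \sum_{s=1}^{k-1-j} s(s+j+1) \prod_{t=s+1}^{s+j} t(k-t)
\ < \ 0 .
$$
The derivative of $\tr K^{l+1}$ in the direction $\Delta_j$ is $(l+1)\, \tr (K_*^l\Delta_j)$.
Thus the derivatives of $\tr K, \ldots, \tr K^{k-1}$ in the directions
$\Delta_0, \ldots, \Delta_{k-2}$ form a nonsingular triangular matrix. By Newton's identities,
at a nilpotent matrix the differential of the coefficient of $x^{k-1-l}$ in $q_K$ equals
$-\frac1l$ times the differential of $\tr K^l$. Both remaining claims follow.
\eop

For small $\sigma$, the numbers $b_1, \ldots, b_{k-1}, c_2, \ldots, c_k$ are nonzero. We define
the vector $\pi(\sigma)$ by $\pi_1(\sigma) = 1$ and
$\pi_{i+1}(\sigma)\, c_{i+1} = \pi_i(\sigma)\, b_i$. It spans the left kernel of $K(\sigma)$,
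and $\pi(0) = \pi$. For odd $k$, some entries of $\pi$ coincide. The next lemma shows that a
change of the trace splits them.

\begin{lemma}\label{l.split}
Let $\sigma = \sigma(r)$ be an analytic curve such that $\sigma(0) = 0$ and
$$
q_{K(\sigma)}(x) \ = \ x^{k-1} \, - \, \tau\, r\, x^{k-2} \, + \, O(r^2), \qquad \tau \ne 0 .
$$
Then there is $\delta > 0$ such that, for all small $r>0$, the following hold:

\noindent {\rm (a)} $|\pi_i(\sigma) - \pi_j(\sigma)| \ge \delta\, r$ whenever $i \ne j$;

\noindent {\rm (b)} if $(K(\sigma)z)_i = 0$ for $1 < i < k$, then the entries of $z$ are either
all equal or all distinct.
\end{lemma}
{\tt Proof.} By Lemma~\ref{l.path}, we have $\sigma_i = \gamma\, r\, i(k-i) + O(r^2)$ with
$\gamma \ne 0$. Therefore
$$
\frac{b_i}{c_{i+1}} \ = \ -\, \frac{k-i}{i}\, \Bigl(1 + \frac{\gamma k^2}{F}\, r + O(r^2)\Bigr),
\qquad
\pi_i(\sigma) \ = \ \pi_i\, \Bigl(1 + (i-1)\frac{\gamma k^2}{F}\, r + O(r^2)\Bigr),
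$$
which gives (a). Next, for $z_i = 1/\pi_i(\sigma)$ and $1 < i < k$, we have
$$
b_i(z_{i+1} - z_i) = (c_{i+1} - b_i)z_i = -Fz_i\, , \qquad
c_i(z_{i-1} - z_i) = (b_{i-1} - c_i)z_i = Fz_i\, .
$$
So this vector satisfies the equations in (b). The space of their solutions is two-dimensional,
hence it is spanned by this vector and $\one$. Now (b) follows from (a).
\eop

For $k = 1$ we set $K = K_* = 0$, $q_K = 1$, and $\pi = 1$. Equalities~(\ref{eq.Ksums})
remain valid.

\head{4. Attaching a path to a graph}

Let $H$ be a connected graph with $n \ge 2$ vertices and let $u \ne v$ be two of them.
We add $k \ge 1$ new vertices $w_1, \ldots, w_k$ and the edges of the path
$u, w_1, \ldots, w_k, v$. The resulting graph is denoted by $H'$. In Subsections 4.1--4.3 we
put $N = n+k$ and make the following assumption:
{\em there is a regular matrix $Q_H \in \cL(H)$ that separates a set $S$ containing $u$ and~$v$.}
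Its null vectors are denoted by $\varphi$ and $\psi$.

\head{4.1. Auxiliary facts}

The column sums in~(\ref{eq.Ksums}) are not zero, and this has to be compensated inside~$H$.
Take a path $u = i_0, i_1, \ldots, i_l = v$ in $H$ and put
$Y = \sum_{j=1}^l (e_{i_j} - e_{i_{j-1}})\, e_{i_{j-1}}^T$. Every matrix $M$ from the affine
space $\cM_F = FY + \cL(H)$ vanishes at the non-adjacent pairs of distinct vertices and satisfies
\begin{equation}\label{eq.Msums}
\one^TM \ = \ 0, \qquad M\one \ = \ F\,(e_v - e_u).
\end{equation}
In particular, $\det(xI - M) = x\, p_M(x)$, where $p_M$ is the characteristic polynomial of the
restriction of $M$ to $V_H$.

\begin{lemma}\label{l.old}
For every sufficiently small $F > 0$, there is a matrix $M_* \in \cM_F$ with the following
properties:

\noindent {\rm (a)} $p_{M_*}(x) = x^{n-1}$, the map $M \mapsto p_M$ on $\cM_F$ has a surjective
differential at $M_*$, and $M_*$ has rank $n-1$;

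\noindent {\rm (b)} the kernel of $M_*$ is spanned by a vector $m \in V_H$ whose entries on $S$
are distinct;

\noindent {\rm (c)} the unique solution $y \in V_H$ of the equation
$y^TM_* = m_v e_u^T - m_u e_v^T$ has distinct entries on $S$;

\noindent {\rm (d)} if $\varphi$ has no zero entries, then neither has $m$, and the equation
$M_*m^+ = m$ has a solution such that
$$
\frac{m^+_u}{m_u} \, - \, \frac{m^+_v}{m_v} \ \ne \ \frac{k}{F}\, .
$$
\end{lemma}
{\tt Proof.} Since $Q_H$ is regular, the implicit function theorem gives matrices
$M_* \in \cM_F$ such that $p_{M_*} = x^{n-1}$ and $M_* \to Q_H$ as $F \to 0$. For small $F$,
the differential remains surjective and the nilpotent operator $M_*|_{V_H}$ has rank $n-2$.
Its kernel is spanned by a vector $m$ that tends to $\varphi$. The orthogonal complement of
$M_*V_H$ in $V_H$ is spanned by a vector $\tilde\psi$ that tends to $\psi$. We have
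$\tilde\psi^TM_*\one = F(\tilde\psi_v - \tilde\psi_u) \ne 0$. Hence $M_*\one \notin M_*V_H$,
and the range of $M_*$ is the whole of $V_H$. This proves (a) and (b).

The equation in (c) is solvable because its right-hand side annihilates $m$. The solution is
unique in $V_H$ because the left kernel of $M_*$ is spanned by $\one$. Multiplying the equation
by $\one$, we obtain
$$
F\,(y_v - y_u) \ = \ m_v - m_u \ \to \ \varphi_v - \varphi_u \ \ne \ 0 .
$$
Thus $\|y\| \to \infty$ as $F \to 0$, while $y^TM_*$ stays bounded. Every limit point of
$y/\|y\|$ is therefore a left null vector of $Q_H$. Since $\psi$ has distinct entries on $S$,
so has $y$ for small $F$.

It remains to prove (d). The first claim holds because $m \to \varphi$. If $n \ge 3$, then
$M_*|_{V_H}$ is a single nilpotent Jordan block of size at least two, so $m \in M_*V_H$.
We obtain $m^+$ by applying the pseudoinverse of $M_*|_{V_H}$ to $m$. This vector stays bounded
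as $F \to 0$, whereas $k/F \to \infty$. If $n = 2$, then
$$
M_* \ = \ \frac{F}{2}\left(\begin{array}{rr} -1 & -1 \\ 1 & 1 \end{array}\right), \qquad
m \ = \ \left(\begin{array}{r} 1 \\ -1 \end{array}\right), \qquad
m^+ \ = \ -\frac1F \left(\begin{array}{r} 1 \\ 1 \end{array}\right),
$$
and the left-hand side in (d) is equal to $-2/F$.
\eop

From now on $F$ and $M_*$ are fixed.

\head{4.2. The block triangular matrix and its perturbations}

We list the vertices of $H$ first and the new vertices last. Put $g = e_u - e_{w_1}$ and
$h = e_v - e_{w_k}$. For $M \in \cM_F$, $K = K(\sigma)$, and $\alpha, \beta \in \re$, consider
the matrix
\begin{equation}\label{eq.Q}
Q(M, K, \alpha, \beta) \ = \
\left(\begin{array}{cc} M & F\,(e_ue_1^T - e_ve_k^T) \\[1mm] 0 & K \end{array}\right)
\ - \ \alpha\, gg^T \ - \ \beta\, hh^T .
\end{equation}
By~(\ref{eq.Ksums}) and~(\ref{eq.Msums}), it belongs to $\cL(H')$. Here and below $V = V_{H'}$.
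The last two terms have rank one and $g, h \in V$. Hence
\begin{equation}\label{eq.chi}
\chi_Q \ = \ x\, p_M\, q_K \ + \ \alpha A \ + \ \beta B \ + \ \alpha\beta\, C ,
\end{equation}
where $A, B, C$ are polynomials in $x$ of degree at most $N-2$ whose coefficients depend
polynomially on $M$ and $K$. With $Q_0 = Q(M,K,0,0)$, we have
\begin{equation}\label{eq.AB}
A(x) \ = \ g^T \adj (xI - Q_0|_V)\, g\, , \qquad B(x) \ = \ h^T \adj (xI - Q_0|_V)\, h\, .
\end{equation}
By Lemmas~\ref{l.path} and~\ref{l.old}, the maps $M \mapsto p_M$ and $K \mapsto q_K$ have
analytic local right inverses $M(p)$ and $K(q)$ through $M_*$ and $K_*$. So we can use the
monic polynomials $p$ and $q$, close to $x^{n-1}$ and $x^{k-1}$, as independent variables.

If $M$ and $K$ are close to $M_*$ and $K_*$, then each of them has a one-dimensional kernel.
Since $Q_0\one = 0$ and $K\one = 0$, the kernel of $Q_0$ is spanned by $\one$ and the kernel
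of $M$. Thus $Q_0$ has rank $N-2$. For $Q_* = Q(M_*, K_*, 0, 0)$, the right kernel is
spanned by $\one$ and $(m, 0)$, and the left kernel by $\one$ and $(0, \pi)$. Consequently
$\adj(-Q_*|_V) = \kappa\, (m,0)\, (0,\pi)^T$ on $V$, with $\kappa \ne 0$. We denote by
$A_*, B_*$ the polynomials~(\ref{eq.AB}) for $Q_0 = Q_*$ and obtain
\begin{equation}\label{eq.AB0}
A_*(0) \ = \ -\kappa\, m_u\, \pi_1\, , \qquad B_*(0) \ = \ -\kappa\, m_v\, \pi_k\, .
\end{equation}
The left null vector of $Q_*$ is constant on $H$. However, this is destroyed as soon as the
block triangular form is broken.

\begin{lemma}\label{l.inherit}
If a matrix $Q$ of the form~(\ref{eq.Q}) is regular, $(\alpha, \beta) \ne (0,0)$, and
$(M, K, \alpha, \beta)$ is sufficiently close to $(M_*, K_*, 0, 0)$, then $Q$ separates $S$.
\end{lemma}
{\tt Proof.} Let $\varphi', \psi'$ be the null vectors of $Q$. After normalization, $\varphi'$
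is close to $(m, 0)$, so it has distinct entries on $S$. The vector $\psi'$ is close to
$(0,\pi)$ up to adding a multiple of $\one$. Hence $g^T\psi' \ne 0$ and $h^T\psi' \ne 0$.
Let $y'$ be the restriction of $\psi'$ to $H$. The first $n$ equations of the system
$(\psi')^TQ = 0$ read
$$
(y')^TM \ = \ \alpha\, (g^T\psi')\, e_u^T \ + \ \beta\, (h^T\psi')\, e_v^T .
$$
The right-hand side is nonzero. It annihilates the kernel of $M$, which is spanned by a vector
$m'$ close to $m$. Since $(m'_u, m'_v) \ne (0,0)$, it is a nonzero multiple of
$m'_ve_u^T - m'_ue_v^T$. So, up to a nonzero factor and adding a multiple of $\one$, the
vector $y'$ is close to the vector $y$ of Lemma~\ref{l.old}(c). Therefore its entries on $S$
are distinct.
\eop

This already suffices for attaching one vertex.

\begin{prop}\label{p.one}
If $k = 1$, then $\cL(H')$ contains a regular matrix that separates~$S$.
\end{prop}
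{\tt Proof.} Since $m_u \ne m_v$, at least one of the numbers~(\ref{eq.AB0}) is nonzero.
Assume that $B_*(0) \ne 0$; otherwise we interchange $\alpha$ and $\beta$.
By~(\ref{eq.chi}), the differential of $\chi_Q$ with respect to $(p, \beta)$ at $Q_*$ is
$(\dot p, \dot\beta) \mapsto x\dot p + \dot\beta B_*$, which is invertible. Hence the equation
$\chi_Q = x^{N-1}$ can be solved for $(p, \beta)$ as functions of small $\alpha$, and the
resulting matrices are regular. We take $\alpha \ne 0$ and apply Lemma~\ref{l.inherit}.
\eop

\head{4.3. Attaching a long path}

For $k \ge 2$ the above argument fails, because the polynomials $x^{n-1}$ and $x^{k-1}$
are not coprime. We use the parameters $\alpha$ and $\beta$ to move the spectra of $M$ and $K$
apart, while the whole matrix stays nilpotent.

\begin{prop}\label{p.long}
If $k \ge 2$ and $Q_H$ is good, then $\cL(H')$ contains a good matrix.
\end{prop}
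{\tt Proof.} We take for $S$ the set of all vertices of $H$. The vector $m$ has no zero
entries, so both numbers~(\ref{eq.AB0}) are nonzero.

\smallskip

\noindent \textbf{Step 1. The two lowest coefficients.} We claim that
\begin{equation}\label{eq.indep}
\frac{A_*'(0)}{A_*(0)} \ \ne \ \frac{B_*'(0)}{B_*(0)}\, .
\end{equation}
The operator $T = Q_*|_V$ is nilpotent and $\dim V = N-1$, so
$$
\adj(xI - T) \ = \ T^{N-2} \, + \, x\, T^{N-3} \, + \, O(x^2).
$$
Put $\xi = (m,0)$, $\eta = (0,\pi)$, $\eta^+ = (0, \pi^+)$, and let $\xi^+$ be the orthogonal
projection of $(m^+, 0)$ onto $V$. Then $T\xi^+ = \xi$, $(\eta^+)^TT = \eta^T$, and
$T^{N-2} = \kappa\, \xi\eta^T$ on $V$. The operator
$Z = T^{N-3} - \kappa\, \bigl(\xi^+\eta^T + \xi(\eta^+)^T\bigr)$ on $V$ satisfies $TZ = ZT = 0$.
Hence $Z = \kappa\kappa'\, \xi\eta^T$ for some $\kappa'$. Substituting into~(\ref{eq.AB}), we get
$$
\frac{A_*'(0)}{A_*(0)} \ = \ \kappa' + \frac{m^+_u}{m_u} + \frac{\pi^+_1}{\pi_1}\, , \qquad
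\frac{B_*'(0)}{B_*(0)} \ = \ \kappa' + \frac{m^+_v}{m_v} + \frac{\pi^+_k}{\pi_k}\, .
$$
Since $\pi_k^+/\pi_k - \pi_1^+/\pi_1 = k/F$, assertion~(\ref{eq.indep}) follows from
Lemma~\ref{l.old}(d).

\smallskip

\noindent \textbf{Step 2. A curve of regular matrices.} Near $Q_*$, the constant term
of~(\ref{eq.chi}) vanishes if and only if
\begin{equation}\label{eq.beta}
\beta \ = \ -\, \frac{\alpha\, A(0)}{B(0) + \alpha\, C(0)}\, .
\end{equation}
Put $d = N-2 = (n-1) + (k-1)$. With this choice of $\beta$, we have
$\chi_Q = x\,(pq + \alpha E)$, where $E = E(x; p, q, \alpha)$ is a polynomial in $x$ of degree
less than $d$ with analytic coefficients. Its constant term at $Q_*$ is
$$
E_0 \ = \ A_*'(0) \, - \, \frac{A_*(0)}{B_*(0)}\, B_*'(0),
$$
which is nonzero by~(\ref{eq.indep}). We have to solve the equation
\begin{equation}\label{eq.main}
p\,q \ + \ \alpha\, E \ = \ x^d .
\end{equation}
Let $\theta$ be the angle $180^\circ/d$ and $\omega = \cos\theta + \sqrt{-1}\,\sin\theta$. The
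numbers $\omega^{k-2j}$, $j = 1, \ldots, k-1$, are distinct roots of $x^d - (-1)^k$, and they
form a set closed under conjugation. Let $q^0$ be the monic polynomial with these roots. Then
$x^d - (-1)^k = p^0q^0$, where $p^0$ and $q^0$ are real and coprime, and $\deg p^0 = n-1$.
Since $1 \le k-1 \le d-1$, the sum of the roots of $q^0$ is
$$
\tau \ = \ \frac{\sin (k-1)\theta}{\sin \theta} \ > \ 0 .
$$
We look for a solution of~(\ref{eq.main}) in the form
$$
p(x) = r^{n-1}\hat p\,(x/r), \qquad q(x) = r^{k-1}\hat q\,(x/r), \qquad
\alpha = (-1)^k\, r^d/E_0\, ,
$$
where $\hat p$ and $\hat q$ are monic. After replacing $x$ by $rx$ and dividing by $r^d$, the
equation becomes
\begin{equation}\label{eq.scaled}
\hat p(x)\, \hat q(x) \ + \ \frac{(-1)^k}{E_0}\, E(rx;\, p, q, \alpha) \ = \ x^d .
\end{equation}
The left-hand side is analytic in $(r, \hat p, \hat q)$, and for $r = 0$ it is equal to
$\hat p\, \hat q + (-1)^k$. So $(p^0, q^0)$ is a solution for $r = 0$. The differential with
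respect to $(\hat p, \hat q)$ at this point is $(\dot p, \dot q) \mapsto \dot p\, q^0 + p^0\dot q$.
It is invertible, because $p^0$ and $q^0$ are coprime. The implicit function theorem now gives
an analytic curve $Q(r)$ of matrices~(\ref{eq.Q}) such that $Q(0) = Q_*$ and
$\chi_{Q(r)} = x^{N-1}$.

For small $r > 0$ the matrix $Q(r)$ is regular. Indeed, fix $\alpha$ and consider the map
$(p, q, \beta) \mapsto \chi_Q$. Its constant term has a nonzero derivative in $\beta$. On the
surface~(\ref{eq.beta}), where this term vanishes, the other coefficients are given, up to
invertible rescalings, by the left-hand side of~(\ref{eq.scaled}). The differential of the
latter in $(\hat p, \hat q)$ remains invertible for small $r$.

\smallskip

\noindent \textbf{Step 3. The null vectors.} It remains to show that $Q(r)$ is good for small
$r > 0$. Let $M(r)$ and $K(r)$ be the matrices $M$ and $K$ along the curve. Let $m(r) \to m$ span
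the kernel of $M(r)$, and let $\pi(r) \to \pi$ be the left kernel vector of $K(r)$ defined in
Section~3. The matrices $Q(r)$ and $Q(M(r), K(r), 0, 0)$ both have rank $N-2$, and they differ
by $O(r^d)$. Hence the null vectors of $Q(r)$ can be normalized so that
\begin{equation}\label{eq.null}
\begin{array}{lll}
\varphi' & = & \displaystyle \bigl(m(r), 0\bigr) \, - \, \frac{\one^Tm(r)}{N}\, \one \, + \, O(r^d),
\\[3mm]
\psi' & = & \displaystyle \bigl(0, \pi(r)\bigr) \, - \, \frac{\one^T\pi(r)}{N}\, \one \, + \, O(r^d).
\end{array}
\end{equation}

We have $\adj(-M(r)) = \mu(r)\, m(r)\one^T$, where $\mu(r)$ tends to a nonzero limit. The trace
of this matrix is $p(0) = r^{n-1}\hat p(0)$, and $p^0(0) \ne 0$. So $\one^Tm(r)$ is of the exact
order $r^{n-1}$. Since $d > n-1$, the entries of $\varphi'$ at the new vertices are nonzero.
Its entries on $H$ tend to those of $m$, so they are nonzero as well.

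Finally, we check that every two vertices are separated.

{\tt Two vertices of $H$.} Since $\alpha \ne 0$, this follows from Lemma~\ref{l.inherit}.

{\tt A vertex $i$ of $H$ and a new vertex $w_j$.} By~(\ref{eq.null}), we have
$\varphi'_i - \varphi'_{w_j} \to m_i \ne 0$ and $\psi'_{w_j} - \psi'_i \to \pi_j \ne 0$.

{\tt Two new vertices.} Lemma~\ref{l.split} applies, because
$q(x) = x^{k-1} - \tau r x^{k-2} + O(r^2)$. Part~(a) of that lemma, formula~(\ref{eq.null}), and
the inequality $d \ge 2$ show that the numbers $\psi'_{w_j}$ are distinct. Now put
$z_j = \varphi'_{w_j}$. The equation $Q(r)\varphi' = 0$ gives $(K(r)z)_j = 0$ for $1 < j < k$, and
$$
(K(r)z)_1 \ = \ -\, \alpha\, (\varphi'_u - \varphi'_{w_1}) \ \ne \ 0 .
$$
Thus $z$ is not constant. By Lemma~\ref{l.split}(b), its entries are distinct.
\eop

\head{4.4. Proof of the main theorem}

{\tt Proof of Theorem~\ref{th.main}.} We begin with a subgraph $H$ of $G$ that consists of one
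edge. The space $\cL(H)$ is formed by the matrices
$s\left(\begin{smallmatrix} -1 & \phantom{-}1 \\ \phantom{-}1 & -1 \end{smallmatrix}\right)$,
for which $\chi(x) = x + 2s$. So the zero matrix is regular. Both of its null vectors are
equal to $(1,-1)^T$, hence it is good.

Assume that a connected subgraph $H$ with at least two vertices has a good matrix, and that $G$
has an edge $\{w, w'\}$ with both ends outside $H$. Since $G$ is $2$-connected, no single
vertex meets all paths from $\{w, w'\}$ to $H$. By Menger's theorem, there are two disjoint
paths, one from $w$ and one from $w'$, each of which meets $H$ only at its last vertex.
Together with the edge $\{w,w'\}$ they form a path with distinct ends in $H$ and with $k \ge 2$
inner vertices outside $H$. We attach it to $H$. By Proposition~\ref{p.long}, the larger
subgraph again has a good matrix.

After finitely many steps we obtain a subgraph with a good matrix such that its vertex set $S$
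meets every edge of $G$. Each vertex outside $S$ has degree at least two, and therefore has two
distinct neighbours in $S$. We attach these vertices one at a time by
Proposition~\ref{p.one}, keeping the same set $S$. This gives a spanning subgraph of $G$ with a
regular matrix. By Lemma~\ref{l.reg}, there is $Q \in \cL(G)$ with $\chi_Q(x) = f(x+1)$. The
matrix $W = I + Q$ is feasible, and $\det (xI - W) = (x-1)f(x)$.
\eop

\head{5. An example and the limits of the result}

\head{5.1. Illustrative example}

Let $G$ be the cycle of length four. With symmetric weights, the best convergence factor is
$1/3$. Put $a = 1/\sqrt{2}$ and consider the feasible matrix
$$
W \ = \ \left(\begin{array}{cccc}
\frac12 & 1 + a & 0 & -\frac12 - a \\[1mm]
1 - a & 0 & a & 0 \\[1mm]
0 & -a & 0 & 1 + a \\[1mm]
-\frac12 + a & 0 & 1 - a & \frac12
\end{array}\right).
$$
A direct computation gives $\tr W = \tr W^2 = \tr W^3 = 1$. Since $1$ is an eigenvalue, the
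other three eigenvalues are zero. Thus $W^3 = J$, and the iteration finds the exact average in
three steps.

\head{5.2. Can the assumption on the graph be dropped?}

The answer is negative, as the following simple observation shows.

\begin{prop}\label{p.tree}
If $G$ is a tree with $N \ge 3$ vertices, then every feasible matrix is symmetric and the value
of~(\ref{eq.prob}) is positive.
\end{prop}
{\tt Proof.} Remove an edge $\{i,j\}$ and take the component that contains $i$. Over this
component, add up the row sums of $W$ and subtract the column sums. The result is zero, and it
is equal to $W_{ij} - W_{ji}$. So $W$ is symmetric and $\rho(W-J)$ is the spectral norm of $W - J$.
Since $G$ has two non-adjacent vertices, this matrix has an entry equal to $-1/N$. Therefore
$\rho(W - J) \ge 1/N$.
\eop

Thus, for trees, problem~(\ref{eq.prob}) coincides with the semidefinite program of~\cite{XB},
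and for $2$-connected graphs its value is zero. For graphs that have both a cycle and a cut
vertex the problem remains open.

\begin{remark}\label{r.size}
{\em Problem~(\ref{eq.prob}) puts no bound on the size of the weights. Our proof uses several
small parameters and then rescales, so the weights it produces may be very large, and so may
the intermediate iterates. We do not estimate them, nor the cost of computing them. The optimum
is also sensitive to rounding, since a perturbation of size $\varepsilon$ can move the eigenvalues
of a nilpotent Jordan block of size $N-1$ by an amount of order $\varepsilon^{1/(N-1)}$.
Nevertheless, rational matrices are dense in the feasible set. Hence on every $2$-connected
graph one can achieve an arbitrarily small convergence factor with rational weights.}
\end{remark}

\end{document}
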